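\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{examp}[theorem]{Example}

\title{{\large \textbf{DIHEDRAL $3$-FLOWS IN EMBEDDED GRAPHS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\small \textbf{Abstract.} Let $\Gamma$ be a graph embedded in a closed surface. A dihedral $n$-flow on $\Gamma$ is a flow whose values are integer matrices $\begin{psmallmatrix} \pm 1 & a \\ 0 & 1 \end{psmallmatrix}$ with $|a|<n$. We prove that a graph with a nowhere-zero $4$-flow has a nowhere-identity dihedral $3$-flow in every embedding, orientable or not. In particular, the dihedral analogue of Tutte's $3$-flow conjecture is true. The number $3$ cannot be lowered even if one is free to choose an embedding of minimum genus, which disproves a conjecture of Litjens. In orientable surfaces, all bridgeless graphs, snarks included, have nowhere-identity dihedral $4$-flows. We also show that the existence problem is NP-complete for $n=2,3,4$, and that nowhere-identity dihedral $n$-flows are counted by a quasi-polynomial of period $2$. This answers questions of Litjens and of Goodall, Krajewski, Regts and Vena.}\\

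\noindent \textbf{Key words:} embedded graph, nonabelian flow, dihedral group, $3$-flow conjecture, $2$-factor\\
\noindent \textbf{MSC 2020:} 05C10, 05C15, 05C21, 05C70

\section{Introduction}

A \textit{nowhere-zero $n$-flow} on a graph is an integer circulation all of whose values lie in $\{\pm1,\dots,\pm(n-1)\}$. Tutte \cite{tutte} showed that such a flow exists exactly when there is a nowhere-zero flow in any given abelian group of order $n$. Every bridgeless graph has a nowhere-zero $6$-flow \cite{seymour}. For higher connectivity, Jaeger \cite{jaeger} proved the following.

\begin{theorem}\label{thm:jaeger}
A graph with two edge-disjoint spanning trees has a nowhere-zero $4$-flow. In particular, every $4$-edge-connected graph has one.
\end{theorem}

\noindent Tutte's $3$-flow conjecture asserts that $4$-edge-connected graphs even have nowhere-zero $3$-flows. This conclusion is known for $6$-edge-connected graphs \cite{ltwz} and, by recent work of Jafari \cite{jafari}, for graphs with three edge-disjoint spanning trees.

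When a graph is embedded in a surface, the edges at each vertex come in a cyclic order, and flows with values in a nonabelian group can be defined. They were studied by DeVos \cite{devos} and counted in \cite{gkrv,glrv}. Goodall, Krajewski, Regts and Vena \cite{gkrv} proposed a nonabelian counterpart of integer flows. Write $(\varepsilon,a)$ for the matrix $\begin{psmallmatrix} \varepsilon & a \\ 0 & 1 \end{psmallmatrix}$ and let
\[
\D := \{(\varepsilon,a) \mid \varepsilon = \pm1,\ a \in \Z\}, \qquad r := (1,1), \qquad s := (-1,0).
\]
Elements with $\varepsilon=1$ are \textit{rotations} and the others are \textit{reflections}. Reducing $a$ modulo $n$ maps $\D$ onto the dihedral group $D_{2n}$ of order $2n$. A \textit{dihedral $n$-flow} is a $\D$-flow with $|a|<n$ on every edge. It is asked in \cite{gkrv} whether, for an embedded graph $\Gamma$,
\begin{equation}\label{eq:main}
\Gamma \textit{ has a nowhere-identity $D_{2n}$-flow} \iff \Gamma \textit{ has a nowhere-identity dihedral $n$-flow}.
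\end{equation}
Reduction modulo $n$ gives the implication from right to left.

Litjens \cite{litjens} found graphs with bridges for which (\ref{eq:main}) fails at $n=3$. He constructed nowhere-identity dihedral $4$-flows for certain embeddings of certain snarks. He also proved that a cubic graph is $3$-edge colorable if and only if \textit{some} embedding of it has a nowhere-identity dihedral $2$-flow, and he conjectured that this embedding can be taken to have minimum genus. Our main result determines what can be achieved in \textit{every} embedding.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a graph with a nowhere-zero $4$-flow, embedded in any closed surface, orientable or not. Then $\Gamma$ has a nowhere-identity dihedral $3$-flow.
\end{theorem}

\noindent Together with Theorem \ref{thm:jaeger}, this gives the dihedral form of the $3$-flow conjecture.

\begin{corollary}\label{cor:tutte}
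Every $4$-edge-connected embedded graph has a nowhere-identity dihedral $3$-flow.
\end{corollary}

\noindent Theorem \ref{thm:main} also applies to all $3$-edge colorable cubic graphs, although a cubic graph has an ordinary nowhere-zero $3$-flow only if it is bipartite. The proof first translates Kirchhoff's law into parity conditions along the boundary of a subgraph. All of these conditions are then met at once by adding a suitable set of edges to a $2$-factor.

The bound $3$ is optimal. No amount of edge-connectivity lowers it (Example \ref{ex:dipole}), and neither does a free choice among the embeddings of minimum genus: the Heawood graph is a counterexample to Litjens's conjecture (Theorem \ref{thm:heawood}). For arbitrary bridgeless graphs in orientable surfaces we obtain the bound $4$ (Theorem \ref{thm:four}), which settles the question about snarks in \cite[Section 4.3]{litjens}. We have not been able to decide whether $3$ suffices for all of them. Finally, we answer the complexity questions of \cite{litjens} (Theorem \ref{thm:np}) and the enumeration question of \cite{gkrv} that was left open in \cite{litjens} (Theorem \ref{thm:count}).

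Section \ref{sec:def} contains the definitions and the parity criterion. The counterexamples and the hardness results are in Section \ref{sec:neg}. Section \ref{sec:pos}, which does not depend on Section \ref{sec:neg}, contains the proof of Theorem \ref{thm:main}, followed by the results on snarks and on counting. Open problems are collected in Section \ref{sec:fr}.

\section{Definitions and preliminaries}\label{sec:def}

Graphs are finite and connected, and may have loops and parallel edges. An \textit{embedded graph} is a graph cellularly embedded in a closed surface, which need not be orientable. We refer to \cite{mt} for background.

\subsection{Flows on surfaces}\label{sec:flows}

Thicken the vertices of an embedded graph $\Gamma=(V,E)$ to discs and its edges to bands. The two long sides of a band are the \textit{banks} of the edge. An edge can be crossed in two directions, from either bank to the other.

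Let $G$ be a group. A \textit{$G$-flow} assigns an element of $G$ to each of these crossings, with mutually inverse elements for the two crossings of an edge. It must satisfy \textit{Kirchhoff's law}: the product of the elements met on a small circle around any vertex is $1$. The flow is \textit{nowhere-identity} if it never takes the value $1$. On an oriented surface, choosing a direction across an edge amounts to choosing a direction along it, and we recover the definition by rotation systems used in \cite{gkrv,litjens}. On general surfaces these are the local flows of \cite{glrv}.

An \textit{expansion} of $\Gamma$ is obtained by replacing each vertex by a connected plane graph drawn inside its disc, to which the old edges are attached without crossings.

\begin{lemma}\label{lem:expand}
A $G$-flow on an expansion of $\Gamma$ restricts to a $G$-flow on $\Gamma$.
\end{lemma}
\begin{proof}
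Shrink the boundary of a vertex disc of $\Gamma$ to a point in a face of the expansion. The conjugacy class of the product along the curve is unchanged when two opposite crossings of an edge appear or disappear. By Kirchhoff's law it is also unchanged when the curve passes a vertex. So the product along the original curve is $1$.
\end{proof}

In $\D$ and in $D_{2n}$ we have
\begin{equation}\label{eq:mult}
(\varepsilon,a)(\varepsilon',a') = (\varepsilon\varepsilon',a+\varepsilon a'), \qquad (\varepsilon,a)^{-1} = (\varepsilon,-\varepsilon a).
\end{equation}
Fix one crossing of each edge $e$ and write its value as $(\varepsilon_e,a_e)$. Fix also a starting point and a direction on the circle around each vertex. For a half-edge $h$, let $e(h)$ be the edge containing it. By (\ref{eq:mult}), Kirchhoff's law at $v$ says that $\prod_{h \text{ at } v}\varepsilon_{e(h)}=1$ and that
\begin{equation}\label{eq:linear}
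\sum_{h \text{ at } v} \eta_h\, a_{e(h)} = 0.
\end{equation}
Here the signs $\eta_h=\pm1$ are determined by $(\varepsilon_e)_{e\in E}$, and they are the same for $\D$ and for $D_{2n}$. Thus, once the set of reflection edges is fixed, the numbers $a_e$ form a flow on a bidirected graph.

\subsection{Weights and marked corners}\label{sec:marks}

By (\ref{eq:mult}), the number $|a|$ is the same for the two crossings of an edge in a $\D$-flow. We call it the \textit{weight} of the edge. We now determine which weights can occur on a cubic graph.

Let $\Gamma=(V,E)$ be an embedded cubic graph, and let $H$ be a spanning subgraph, possibly disconnected, with all degrees $2$ or $3$. The discs and bands of $H$ form a surface with boundary. We call its boundary circles the \textit{borders} of $H$. A border runs alternately along banks and along arcs of vertex discs, and these arcs are the \textit{corners} of $H$. A vertex of degree $d$ in $H$ has $d$ corners. If $d=2$, the third edge of $\Gamma$ leaves the vertex through one of the two corners.

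A function $w:E\to\Z_{\geq0}$ is a \textit{weighting} if, at each vertex, the values on the three half-edges are not all zero and one of them is the sum of the other two. The edges of positive weight then form a spanning subgraph $H_w$ with all degrees $2$ or $3$. We \textit{mark} one corner of $H_w$ at each vertex:
\begin{itemize}
\item at a vertex of degree $3$, the corner between the two lighter half-edges;
\item at a vertex of degree $2$, the corner through which the edge of weight zero leaves.
\end{itemize}

\begin{lemma}\label{lem:marks}
Let $\Gamma$ be an embedded cubic graph and let $w:E\to\Z_{\geq0}$. There is a nowhere-identity $\D$-flow with weights $w$ if and only if $w$ is a weighting and every border of $H_w$ contains an even number of marked corners.
\end{lemma}
\begin{proof}
The only non-identity element of weight zero is $s$. Consider an edge $e$ of positive weight, and label each of its banks with the sign of $a$ in the crossing that starts from that bank. If the labels are $p$ and $q$, then by (\ref{eq:mult}) the crossing from the first bank to the second has the value
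\[
(-pq,\ p\,w(e)).
\]
Every pair of labels occurs exactly once in this way. So the nowhere-identity assignments with weights $w$ correspond bijectively to the labelings by $\pm1$ of the banks of the edges of positive weight. Define the \textit{sign} of a corner to be the product of the labels of the two banks that it joins. We claim that Kirchhoff's law holds at a vertex $v$ if and only if $w$ satisfies the weighting condition at $v$, the marked corner at $v$ has sign $-1$, and the other corners at $v$ have sign $1$.

Going around $v$ we cross three half-edges, with weights $w_1,w_2,w_3$. If $w_i>0$, let the $i$th crossing go from the label $p_i$ to the label $q_i$.

Suppose first that all three weights are positive. The corners have signs $c_{12}=q_1p_2$, $c_{23}=q_2p_3$ and $c_{31}=q_3p_1$, and the product around $v$ equals
\[
\big({-c_{12}c_{23}c_{31}},\ \ p_1(w_1-c_{12}w_2+c_{12}c_{23}w_3)\big).
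\]
Its first entry is $1$ if and only if one or three corners are negative. If all three are, the second entry is $p_1(w_1+w_2+w_3)\neq0$. If exactly one is, we may assume by cyclic symmetry that $c_{12}=-1$. The second entry then vanishes if and only if $w_3=w_1+w_2$, as claimed.

Suppose next that $w_3=0$ and $w_1,w_2>0$. The corners have signs $c_{12}=q_1p_2$ and $c_{21}=q_2p_1$, and the edge of weight zero leaves through the second one. The product around $v$ equals
\[
\big({-c_{12}c_{21}},\ \ p_1(w_1-c_{12}w_2)\big).
\]
This is the identity if and only if $w_1=w_2$, $c_{12}=1$ and $c_{21}=-1$.

Finally, if exactly two weights vanish then the product has positive weight, and if all three vanish it equals $s$. This proves the claim.

Every bank lies on exactly one border. The claim requires the labels along a border to change at the marked corners and nowhere else. This can be arranged exactly when the border contains an even number of marks.
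\end{proof}

A weighting with values in $\{0,1\}$ is the indicator function of a $2$-factor. So the lemma has the following special case.

\begin{corollary}\label{cor:two}
A cubic graph embedded in an orientable surface has a nowhere-identity dihedral $2$-flow if and only if it has a $2$-factor in which every cycle has an even number of half-edges leaving it on the left and an even number leaving it on the right.
\end{corollary}

\section{Negative results}\label{sec:neg}

We show here that Theorem \ref{thm:main} cannot be improved, and that the existence of flows with small weights is hard to decide in general. All surfaces in this section are orientable.

\subsection{Counterexamples}

Our first example extends \cite[Example 3.1]{litjens} to arbitrary edge-connectivity.

\begin{examp}\label{ex:dipole}
Let $m\geq3$ be odd. Join two vertices by parallel edges $e_1,\dots,e_m$, all directed the same way, and use the cyclic order $(e_1\dots e_m)$ at both vertices. Values $g_i=(\varepsilon_i,a_i)$ form a flow when $g_1\cdots g_m=g_1^{-1}\cdots g_m^{-1}=1$. Subtracting the second entries of the two products gives
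\[
\sum_{i=1}^m \varepsilon_1\cdots\varepsilon_{i-1}(1+\varepsilon_i)\,a_i=0.
\]
So a signed sum of the entries $a_i$ of the rotations vanishes. The number of reflections is even, so the number of rotations is odd, and their entries cannot all be $\pm1$. Hence this $m$-edge-connected graph has no nowhere-identity dihedral $2$-flow.
\end{examp}

The graphs in this example are planar, so the embeddings used are not of minimum genus. Litjens \cite[Section 5]{litjens} conjectured that every $3$-edge colorable cubic graph has an embedding of minimum orientable genus with a nowhere-identity dihedral $2$-flow. Consider the Heawood graph, the incidence graph of the Fano plane. It has $14$ vertices, girth $6$ and genus $1$. It is cubic and bipartite, and therefore $3$-edge colorable.

\begin{theorem}\label{thm:heawood}
No embedding of the Heawood graph in the torus has a nowhere-identity dihedral $2$-flow.
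\end{theorem}
\begin{proof}
By Euler's formula, such an embedding has seven faces. Their total length is $42$ and the girth is $6$, so all of them are hexagons. Making them regular hexagons turns the surface into a flat torus, which is the quotient of the hexagonal tiling of the plane by a lattice of translations.

Any two of the seven faces share an edge. To see this, note that a translation taking a hexagon to an adjacent one moves every vertex over graph distance $2$. If a face and its six neighbors were not all distinct, some nonzero translation in the lattice would move a vertex over distance at most $4$. The graph would then have a cycle of length at most $4$.

Next, every $2$-factor is a Hamiltonian cycle (see also \cite{fjls}). Otherwise it consists of a $6$-cycle and an $8$-cycle. The $6$-cycle is formed by the vertices $p_1,p_2,p_3$ and the sides of a triangle in the Fano plane. Let $q$ be the point that lies on no side. The $2$-factor does not join the line $qp_i$ to $p_i$, so it joins this line to $q$. But then $q$ has degree $3$ in the $2$-factor.

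Let $C$ be a Hamiltonian cycle. At each vertex, $C$ turns through $60^\circ$, and the third edge leaves on the side opposite to the turn. Suppose that $C$ is contractible. It then bounds a disc with no vertex in its interior. If this disc contains $k$ faces, it contains $k-1$ chords of $C$, and $6k=14+2(k-1)$. So there are three faces and two chords. This is impossible, because the three faces are pairwise adjacent.

Hence $C$ is non-contractible. It lifts to a simple closed curve around a flat cylinder, where it bounds an annulus together with a closed geodesic. By the Gauss--Bonnet formula its total turning is zero. So $C$ makes seven left turns and seven right turns, and seven half-edges leave it on each side. Corollary \ref{cor:two} completes the proof.
\end{proof}

\subsection{Complexity}

The complexity of the following problem is asked for in \cite[Section 3.2]{litjens} for $n=2$, in the equivalent language of special $4$-edge colorings, and in \cite[Section 5]{litjens} for $n=3,4$.

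\begin{theorem}\label{thm:np}
For each $n\in\{2,3,4\}$, it is NP-complete to decide whether a cubic graph with a given rotation system has a nowhere-identity dihedral $n$-flow.
\end{theorem}
\begin{proof}
Membership in NP is clear. We reduce from deciding whether a cubic graph $\Gamma_0$ is $3$-edge colorable, which is NP-complete \cite{holyer}. Give $\Gamma_0$ an arbitrary rotation system.

\medskip\noindent\textit{The case $n=2$.} Let $K$ be the graph $K_{3,3}$ with vertices $u_i,v_i$ for $i\in\Z_3$. Color the edge $u_iv_j$ with $j-i$, and order the edges at every vertex by their colors as $(0,1,2)$. The faces are bounded by the Hamiltonian cycle $u_0v_0u_2v_1u_1v_2$ and its two shifts. Two faces contain the edge $e=u_0v_0$ and one does not. A facial cycle has six half-edges leaving on one side and none on the other. The edges of colors $0$ and $1$ form another Hamiltonian cycle through $e$. It turns alternately left and right, so it has three half-edges leaving on each side.

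Replace each edge $xy$ of $\Gamma_0$ by a copy of $K\setminus e$ and two edges $xu_0$ and $v_0y$. The new edges take the places of $xy$ and $e$ in the cyclic orders. Call the result $\Gamma_1$. In a $3$-edge coloring of $\Gamma_1$, the edges $xu_0$ and $v_0y$ have the same color, because they form a cut. So if $\Gamma_1$ is $3$-edge colorable, then so is $\Gamma_0$. This applies in particular if $\Gamma_1$ has a nowhere-identity dihedral $2$-flow, since the cycles in Corollary \ref{cor:two} have even length.

Conversely, suppose that $\Gamma_0$ is $3$-edge colorable, and let $F$ be a $2$-factor of $\Gamma_0$ with only even cycles. For each edge outside $F$, take in its copy of $K$ the facial cycle that avoids $e$. Route each edge of $F$ through its copy of $K$ along one of the above Hamiltonian cycles through $e$, with $e$ omitted. This gives a $2$-factor of $\Gamma_1$ with only even cycles. On a cycle coming from $F$, exchanging a facial route for the two-colored route in a single copy changes the parity of the number of half-edges leaving on the left. So we can make this number even on every cycle. The number on the right is then even as well, and Corollary \ref{cor:two} gives a nowhere-identity dihedral $2$-flow.

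\medskip\noindent\textit{The cases $n=3,4$.} Let $P$ have vertices $p,u,v$, edges $pu$ and $pv$, and two parallel edges $e_1,e_2$ between $u$ and $v$. Use the cyclic orders $(pu,e_1,e_2)$ at $u$ and $(pv,e_1,e_2)$ at $v$. Subdivide every edge of $\Gamma_1$ twice, and join each new vertex by a bridge to the vertex $p$ of its own copy of $P$. The remaining cyclic orders are arbitrary. Call the resulting cubic graph $\Gamma_2$.

Put $s$ on $e_1$, put $rs$ on $e_2$, and put $r$ on $pu$ and $pv$, both directed away from $p$. Kirchhoff's law then holds in $P$ if the bridge carries $r^2$ towards $p$. Replacing $r$ by $r^{-1}$ shows that $P$ also accepts $r^{-2}$.

Suppose that $\Gamma_0$ is $3$-edge colorable, and take a nowhere-identity dihedral $2$-flow on $\Gamma_1$. If an edge has the value $(\varepsilon,a)$, keep this value on its two outer parts. On its middle part put $(\varepsilon,-a)$ if $a=\pm1$, and $(\varepsilon,2)$ if $a=0$. Kirchhoff's law then requires $r^{\pm2}$ on each bridge, which the copies of $P$ accept. So $\Gamma_2$ has a nowhere-identity dihedral $3$-flow.

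Conversely, take a nowhere-identity dihedral $4$-flow on $\Gamma_2$. The homomorphism $(\varepsilon,a)\mapsto(\varepsilon,a \bmod 2)$ turns it into a flow $\varphi$ in a group isomorphic to $\Z_2^2$. An edge on which $\varphi$ is trivial has the value $r^{\pm2}$. Since $\varphi$ is trivial on bridges, it is constant on the three parts of each edge of $\Gamma_1$. It is not trivial there, because three elements $r^{\pm2}$ cannot have product $1$. So $\varphi$ is a $3$-edge coloring of $\Gamma_1$, and $\Gamma_0$ is $3$-edge colorable.
\end{proof}

\section{Positive results}\label{sec:pos}

We return to arbitrary closed surfaces. We first prove a more general form of Theorem \ref{thm:main} for cubic graphs.

\subsection{Even $2$-factors}

Let $F$ be a $2$-factor of an embedded cubic graph $\Gamma$, and let $M$ be the complementary perfect matching. At each vertex, $F$ has two corners. Call the one through which the edge of $M$ leaves \textit{open}, and the other one \textit{closed}.

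The \textit{border graph} $R$ has the borders of $F$ as its vertices and $M$ as its edge set. An edge of $M$ joins the borders that contain the open corners at its two ends. The graph $R$ may have loops and may be disconnected. The degree $d(B)$ of a border $B$ in $R$ is the number of open corners on $B$.

A two-sided cycle of $F$ has two borders, and if $B$ is one of them we write $\overline{B}$ for the other. A one-sided cycle has a single border $B$, and we put $\overline{B}:=B$. In both cases, the corner opposite to a corner on $B$ lies on $\overline{B}$. So $B$ contains $d(\overline{B})$ closed corners, and its \textit{length}, the total number of its corners, is
\begin{equation}\label{eq:length}
\ell(B)=d(B)+d(\overline{B}).
\end{equation}

\begin{theorem}\label{thm:factor}
Let $F$ be a $2$-factor of an embedded cubic graph $\Gamma$. Suppose that the borders in each component of the border graph have even total length. Then $\Gamma$ has a nowhere-identity dihedral $3$-flow whose edges of weight $1$ are exactly the edges of $F$.
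\end{theorem}
\begin{proof}
Let $T$ be the set of borders $B$ for which $d(\overline{B})$ is odd. In each component of $R$, both $\sum \ell(B)$ and $\sum d(B)$ are even. By (\ref{eq:length}), each component therefore contains an even number of members of $T$. Choose a spanning tree in each component and pair up the members of $T$ in it. Let $J\subseteq M$ be the symmetric difference of the tree paths that join the pairs. Then $J$ is a forest in $R$, and its degrees $j(B)$ satisfy
\begin{equation}\label{eq:join}
j(B)\equiv d(\overline{B}) \pmod 2 \qquad \text{for every border } B.
\end{equation}

Define $w$ to be $1$ on $F$, to be $2$ on $J$, and to be $0$ on $M\setminus J$. The weights at each vertex are $(1,1,2)$ or $(1,1,0)$, so $w$ is a weighting, and $H_w=F\cup J$. At an end of an edge of $M\setminus J$, the marked corner is the open corner of $F$. At an end of an edge of $J$, it is the closed corner of $F$. So a border $B$ of $F$ carries $d(B)-j(B)$ marks on open corners and $j(\overline{B})$ marks on closed corners. Applying (\ref{eq:join}) to $\overline{B}$, we find that the number of marks on $B$ is
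\begin{equation}\label{eq:markcount}
d(B)-j(B)+j(\overline{B})\equiv j(B) \pmod 2.
\end{equation}

Now attach the bands of $J$ to $F$ one at a time. They are attached at unmarked corners. A band whose ends lie on two different boundary circles merges these into a single circle, whether or not it is twisted. Since $J$ is a forest in $R$, this is what happens at every step. So the borders of $H_w$ correspond to the trees of the forest $(V(R),J)$, isolated vertices included, and each of them carries the marks of the borders of $F$ in its tree.

By (\ref{eq:markcount}), the number of these marks has the parity of the sum of the degrees in the tree, which is even. The theorem follows from Lemma \ref{lem:marks}.
\end{proof}

\begin{examp}
Take $m=3$ in Example \ref{ex:dipole}, and let $F$ consist of $e_1$ and $e_2$. The edge $e_3$ joins the two borders of $F$, so both belong to $T$ and $J=\{e_3\}$. The resulting flow has weights $1,1,2$.
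\end{examp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Gamma$ has an edge. By Tutte's theorem, $\Gamma$ has a nowhere-zero $\Z_2^2$-flow, whose three possible values we call colors. We construct a cubic expansion of $\Gamma$ on which this flow extends to a $3$-edge coloring.

Consider a vertex $v$. If all half-edges at $v$ have the same color, then its degree is even. Replace $v$ by a cycle of that length, colored alternately with the other two colors. Otherwise the degree of $v$ is at least $3$. If it equals $3$, the three colors at $v$ are distinct and we leave $v$ as it is. If it is larger, choose two consecutive half-edges of different colors. Move them to a new vertex, and join this vertex to $v$ by an edge of the third color. The colors still form a flow and the degree of $v$ has dropped by one, so we can repeat the procedure until it ends.

In the resulting cubic graph, two color classes form a $2$-factor with only even cycles. All its borders have even length. Theorem \ref{thm:factor} gives a nowhere-identity dihedral $3$-flow on the expansion, and by Lemma \ref{lem:expand} it restricts to one on $\Gamma$.
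\end{proof}

\noindent Given the $4$-flow, every step of this proof can be carried out in polynomial time. Reducing the flow modulo $n$, we obtain the following.

\begin{corollary}\label{cor:equiv}
If an embedded graph has a nowhere-zero $4$-flow, then both sides of (\ref{eq:main}) hold for every $n\geq3$.
\end{corollary}

\subsection{Snarks}

Theorem \ref{thm:factor} allows odd cycles in $F$, so it also applies to many embeddings of graphs that are not $3$-edge colorable. Call a face \textit{odd} if its boundary walk has odd length.

\begin{corollary}\label{cor:faces}
Let $M$ be a perfect matching of an embedded cubic graph $\Gamma$. Suppose that the odd faces can be joined in pairs by paths of the dual graph that cross only edges of $M$. Then $\Gamma$ has a nowhere-identity dihedral $3$-flow.
\end{corollary}
\begin{proof}
Let $F$ be the complement of $M$. A facial walk follows borders of $F$ and edges of $M$, so it stays within one component of the border graph. Two faces that share an edge of $M$ belong to the same component. Hence each component contains an even number of odd faces. The total length of the faces in a component equals the total length of its borders plus twice its number of edges. So Theorem \ref{thm:factor} applies.
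\end{proof}

In orientable surfaces, all remaining bridgeless graphs can be handled if reflections are allowed weight $3$. We use the following theorem of DeVos \cite[Theorem 6.0.7]{devos}, restated in \cite[Theorem 5.13]{gkrv}: if the commutator subgroup of a finite group $G$ has more than two elements, then every bridgeless graph embedded in an orientable surface has a nowhere-identity $G$-flow. This applies to $G=D_6$. The idea of lifting a bidirected $\Z_3$-flow by means of a perfect matching comes from the theory of signed graphs; see \cite{xz,dns}.

\begin{theorem}\label{thm:four}
Every bridgeless graph embedded in an orientable surface has a nowhere-identity dihedral $4$-flow in which every rotation has weight $1$ or $2$.
\end{theorem}
\begin{proof}
Expanding every vertex to a cycle creates no bridge. So by Lemma \ref{lem:expand} we may assume that the graph $\Gamma$ is cubic, and then it has no loops. Take a nowhere-identity $D_6$-flow $(\varepsilon_e,a_e)$, with signs $\eta_h$ as in (\ref{eq:linear}). Put $x_h:=\eta_ha_{e(h)}\in\Z_3$. For an edge $e$ with halves $h$ and $h'$, put $\sigma_e:=\eta_h\eta_{h'}$. Then
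\begin{equation}\label{eq:half}
\sum_{h\text{ at }v}x_h=0 \ \text{ for each vertex } v, \qquad x_{h'}=\sigma_ex_h \ \text{ for each edge } e=\{h,h'\}.
\end{equation}
It is enough to find an integer solution $y$ of (\ref{eq:half}) with $y\equiv x \pmod 3$ and $|y_h|\leq3$. Indeed, the values $(\varepsilon_{e(h)},\eta_hy_h)$ then form a $\D$-flow that reduces to the given flow. It is nowhere-identity, and none of its rotations has weight $3$.

Let $Z$ be the set of edges with $a_e=0$. These edges are reflections, so three of them cannot meet at a vertex. Hence the values of $x$ at a vertex are $(1,1,1)$, $(-1,-1,-1)$ or $(0,1,-1)$, and $Z$ is a matching.

For each edge $e=uv$ in $Z$, split $u$ into two adjacent vertices $u^+$ and $u^-$, which inherit the half-edges at $u$ with $x_h=1$ and $x_h=-1$, respectively. Split $v$ in the same way. Replace $e$ by the two edges $e^+=u^+v^{\sigma_e}$ and $e^-=u^-v^{-\sigma_e}$. Thus $e$ has become a $4$-cycle, and the new graph $\Gamma'$ is cubic. Contracting these $4$-cycles gives $\Gamma/Z$, so $\Gamma'$ is bridgeless. By Petersen's theorem it has a perfect matching. Let $\mu$ be $-2$ on the edges of this matching and $1$ on the other edges. Then $\mu$ sums to zero at each vertex of $\Gamma'$.

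For a half-edge $h$ of $\Gamma$ with $x_h=\pm1$, put $y_h:=\pm\mu(e(h))$, with the same sign. For $e=uv$ in $Z$, with halves $h$ at $u$ and $h'$ at $v$, put
\[
y_h:=\mu(e^+)-\mu(e^-), \qquad y_{h'}:=\sigma_ey_h.
\]
Then $y\equiv x\pmod3$ and $|y_h|\leq3$, and the edge conditions in (\ref{eq:half}) hold. At a vertex that was not split, $y$ clearly sums to zero. At a vertex $z$ that was split, the sum of $y$ equals the sum of $\mu$ at $z^+$ minus the sum of $\mu$ at $z^-$, which is also zero.
\end{proof}

\noindent Consequently, a bridgeless graph in an orientable surface can violate (\ref{eq:main}) for some $n\geq3$ only if $n=3$ and the graph has no nowhere-zero $4$-flow.

\subsection{Counting}

Kochol \cite{kochol} proved that the number of nowhere-zero $n$-flows is a polynomial in $n$. It was asked in \cite{gkrv}, and again in \cite{litjens}, whether the dihedral count is a quasi-polynomial of period $2$. Equation (\ref{eq:linear}) lets us use the lattice point method that Beck and Zaslavsky \cite{bz} applied to signed graphs.

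\begin{theorem}\label{thm:count}
For every embedded graph there are polynomials $P_0$ and $P_1$ such that, for all $n\geq1$, the number of nowhere-identity dihedral $n$-flows is $P_0(n)$ if $n$ is even and $P_1(n)$ if $n$ is odd.
\end{theorem}
\begin{proof}
Divide the nowhere-identity $\D$-flows into finitely many classes, according to the values $\varepsilon_e$ and the signs of the $a_e$ in $\{-,0,+\}$. Fix a nonempty class, and let $E'$ be its set of edges of positive weight. By (\ref{eq:linear}), the dihedral $n$-flows in the class correspond to the integer vectors $w\in\Z^{E'}$ with $Aw=0$ and $0<w_e<n$. Here $A$ is an integer matrix in which the absolute values in each column sum to at most $2$. These vectors are the lattice points in the relative interior of $nQ$, where
\[
Q:=\{x\in[0,1]^{E'}\mid Ax=0\}.
\]
By Ehrhart's theorem and Ehrhart--Macdonald reciprocity \cite[Chapters 3 and 4]{br}, their number is a quasi-polynomial whose period divides any common denominator of the vertices of $Q$. So it suffices to show that these vertices are half-integral.

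Let $x$ be a vertex of $Q$, and let $X$ be its set of non-integral coordinates. Let $A'$ consist of the columns of $A$ indexed by $X$, with zero rows deleted. These columns are linearly independent, so $A'$ has at least $|X|$ rows. The vector $A'x_X$ is integral, so the absolute values in each row of $A'$ sum to at least $2$. It follows that $A'$ is square and that all these row and column sums equal $2$. Hence $A'$ splits into blocks, each of which is $(\pm2)$ or a signed incidence matrix of a cycle. Being nonsingular, each block has determinant $\pm2$. Therefore $2x$ is integral.
\end{proof}

\begin{examp}
The period $2$ does occur. In the orientable surface of genus $2$, join two vertices by a bridge and give each of them two interlaced loops. The bridge must carry a commutator $r^{2b}$ with $0<|2b|<n$. Among the ordered pairs of non-identity elements of weight less than $n$ with this commutator, $2(2n-1)$ consist of a rotation and a reflection, and $2n-1-|b|$ consist of two reflections. So the number of flows is
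\[
2\sum_{b=1}^{\lfloor (n-1)/2\rfloor}(6n-3-b)^2,
\]
which is given by different polynomials for even and for odd $n$.
\end{examp}

\section{Further research}\label{sec:fr}

By Example \ref{ex:dipole} and Theorem \ref{thm:four}, the least $n$ for which all bridgeless graphs in orientable surfaces have nowhere-identity dihedral $n$-flows is $3$ or $4$. We expect the smaller value to be correct, on all surfaces.

\begin{conjecture}\label{conj:three}
Every bridgeless embedded graph has a nowhere-identity dihedral $3$-flow.
\end{conjecture}

\noindent By Lemma \ref{lem:expand} and Theorem \ref{thm:main}, only cubic graphs without a $3$-edge coloring need to be considered. Theorem \ref{thm:factor} does not cover all of them. For instance, in the embedding of the Petersen graph in the projective plane with six pentagonal faces, every $2$-factor contains a facial pentagon. The inner border of this pentagon is a component of odd length in the border graph.

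Conjecture \ref{conj:three} would also extend DeVos's theorem to bridgeless graphs in non-orientable surfaces, as far as dihedral groups are concerned. Corollary \ref{cor:equiv} does this for graphs with a nowhere-zero $4$-flow. The proof of Theorem \ref{thm:four} uses orientability only to obtain a $D_6$-flow, so that theorem would hold on all surfaces if the following question has a positive answer.

\begin{question}
Does every bridgeless graph embedded in a non-orientable surface have a nowhere-identity $D_6$-flow?
\end{question}

\end{document}
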